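\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sf}{\mathbf{Sf}}
\newcommand{\Mas}{\mathbf{Mas}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[Monotone paths and a splitting formula]
{Monotone paths and a splitting formula for a spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First, we express the spectral flow along a monotone segment of selfadjoint
operators as a count of kernels (Proposition \ref{prop:count}).
Secondly, we deduce from this count the splitting formula of Furutani and
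Otsuki for first order elliptic operators on a closed manifold cut along a
hypersurface (Theorem \ref{thm:main}).
The proof uses no Maslov index, no Calder\'on projector and no theory of
elliptic boundary problems. It also needs neither the product form near the
hypersurface nor the unique continuation property, both of which were assumed
in the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral flow of a path of selfadjoint Fredholm operators counts, with
signs, the eigenvalues which pass through zero. It goes back to \cite{APS}.
In \cite{Ph} it was defined for every continuous path, with no condition at
the end points, and was shown to be a homotopy invariant.

Let $M=M_-\cup_\Sigma M_+$ be a closed manifold cut along a hypersurface,
$A$ a first order selfadjoint elliptic operator on $M$, and
$\{C_t\}_{t\in[0,1]}$ a continuous family of selfadjoint bundle maps.
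Furutani and Otsuki \cite[Theorem 4.12]{FO} proved that
\begin{equation}\label{eq:main}
\Sf(\{A+C_t\})=\Sf(\{\T_t^-\})+\Sf(\{\T_t^+\}).
\end{equation}
Here $\T_t^\pm$ is $A+C_t$ on $M_\pm$, with a boundary condition supplied by
the other side: the Cauchy data space of $A+C_0$ on $M_+$ for $\T_t^-$, and
that of $A+C_1$ on $M_-$ for $\T_t^+$. They assume the unique continuation
property and a product form near $\Sigma$. Their proof converts each spectral
flow into a Maslov index in an infinite dimensional space of boundary values
\cite{BF}, and compares these indices by the reduction theorem of \cite{BFO}.
Whether the product form is needed was left open there and in \cite{Fu}.

Related formulas are found in \cite{Yo}, \cite{Ni}, \cite{CLM}, \cite{DK},
\cite{KL}, \cite{BZ} and \cite{Sh}, the last two without a product form.
Where they apply, the identities ``spectral flow $=$ Maslov index'' of
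\cite{Ni}, \cite{KL} and \cite{BZ} also lead to \eqref{eq:main}: one moves the
two Cauchy data spaces one after the other, in the manner of \cite{DK}.
This route requires the Maslov index in infinite dimensions, the continuity
of the Cauchy data spaces, and the identities themselves. Another method
(\cite[\S5]{KL}, \cite{Sh}) deforms the transmission condition on $\Sigma$
through elliptic pseudo-differential boundary conditions.

Our purpose is to prove \eqref{eq:main} without any of these tools, and
without the two assumptions. As in \cite[Theorem 4.4]{FO}, we change the
operator first on $M_-$ and then on $M_+$. During the first step, the kernel
of the boundary problem on $M_-$ is just the restriction of the kernel on $M$.
For a general path the kernels do not determine the spectral flow, but for a
monotone path they do. Since the spectral flow depends only on the end points
here, we may replace the path by two monotone segments, and the two spectral
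flows then agree term by term. The same count shows that a perturbation
supported in $M_-$ makes the boundary problem invertible, and this gives its
selfadjointness.

The ingredients have well known sources. The count for monotone paths is
classical; it is essentially the positive case of the crossing formula of
\cite{RS}, and underlies the Birman--Schwinger principle in a spectral gap
(see \cite{Pu}). We include a short proof. The monotone segments $S+s$ were
used in \cite[Theorem 3.8]{FO} to compare a spectral flow with a Maslov index.
Solving a boundary problem by compressing an inverse from a larger space is
the basic device of the theory of generalized resolvents of Kre\u{\i}n,
Naimark and \v{S}traus (see \cite{DHMS}). Our contribution is to take the
monotone perturbations supported on one side of $\Sigma$, so that the two
spectral flows can be compared directly.

In \S2 we recall the spectral flow and prove the counting formula.
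In \S3 we describe the boundary conditions, prove a reduction formula from
$M$ to one side (Theorem \ref{thm:reduction}), and conclude with the main
Theorem \ref{thm:main}.

Hilbert spaces and bundles are real, as in \cite{FO}; the complex case is
identical. Apart from elementary operator theory and Green's formula, we use
the following facts without proof.
\begin{enumerate}
\item The spectral flow is well defined, additive under catenation, and
invariant under homotopies with fixed end points (\cite{Ph}, \cite{BLP}).
\item A first order formally selfadjoint elliptic operator $A$ on a closed
manifold $M$ is selfadjoint on the Sobolev space $H^1(M)$ and has compact
resolvent. If $u\in L_2(M)$ and $Au\in L_2(M)$ as a distribution, then
$u\in H^1(M)$ and $\norm{u}_1\le c(\norm{Au}+\norm{u})$
(\cite[Chapter III, \S5]{LM}).
\end{enumerate}

\section{Spectral flow under bounded perturbations}

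\subsection{Definition of the spectral flow}

Let $S$ be a selfadjoint operator with compact resolvent in a Hilbert space
$H$. For every bounded selfadjoint $V$, the operator $S+V$ is of the same
kind. Eigenvalues are always counted with multiplicity. Recall that if
$\pm\varepsilon$ are not eigenvalues of $S$, then for small $\norm{V}$ they are
not eigenvalues of $S+V$, and the two operators have the same number of
eigenvalues in $[-\varepsilon,\varepsilon]$ (\cite[Chapter IV, \S3]{Ka}).
Let $k(S,\varepsilon)$ denote the number of eigenvalues of $S$ in
$[0,\varepsilon)$.

\begin{defn}\label{def:sf}
Let $S_t=S+V_t$, where $\{V_t\}_{t\in[0,1]}$ is a norm continuous path of
bounded selfadjoint operators. Choose $0=t_0<\dots<t_n=1$ and
$\varepsilon_j>0$ so that $\pm\varepsilon_j$ are not eigenvalues of $S_t$ for
$t\in[t_{j-1},t_j]$, and put
\[
\Sf(\{S_t\})=\sum_{j=1}^n
\bigl(k(S_{t_j},\varepsilon_j)-k(S_{t_{j-1}},\varepsilon_j)\bigr).
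\]
\end{defn}

In \cite{FO} this count is applied to $S_t(1+S_t^2)^{-1/2}$. The result is the
same, because $x\mapsto x(1+x^2)^{-1/2}$ is odd and strictly increasing.

The bounded selfadjoint operators form a convex set. Hence, by fact (1),
$\Sf(\{S_t\})$ depends only on $S_0$ and $S_1$. We denote it by
$\Sf(S_0,S_1)$. For any three bounded selfadjoint perturbations $S',S'',S'''$
of $S$ we have
\begin{equation}\label{eq:add}
\Sf(S',S''')=\Sf(S',S'')+\Sf(S'',S''').
\end{equation}

\subsection{Counting formula for monotone paths}

\begin{prop}\label{prop:count}
Let $W\ge0$ be a bounded selfadjoint operator. Then the image
$W(\Ker(S+tW))$ is zero for all but finitely many $t\in[0,1]$, and
\[
\Sf(S,S+W)=\sum_{0<t\le1}\dim W(\Ker(S+tW)).
\]
\end{prop}

\begin{proof}
All the operators $S+tW$ vanish on the finite dimensional space
$N=\Ker S\cap\Ker W$. Restricting $S$ and $W$ to $N^\perp$ lowers every
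$k(S+tW,\varepsilon)$ by $\dim N$ and does not change $W(\Ker(S+tW))$.
So we may assume $N=\{0\}$. Then $W$ is injective on each $\Ker(S+tW)$, and
since $W\ge0$, we have $\inner{Wx}{x}>0$ for every nonzero $x$ in this kernel.

Fix $a\in[0,1]$, put $m=\dim\Ker(S+aW)$, and choose $\varepsilon>0$ so that
$S+aW$ has no nonzero eigenvalue in $[-\varepsilon,\varepsilon]$.
For $t$ near $a$, the operator $S+tW$ has exactly $m$ eigenvalues $\lambda$ in
this interval. We claim that all of them satisfy $\lambda/(t-a)>0$ when
$t\ne a$ is close enough to $a$.

Otherwise there are $t_n\to a$, $t_n\ne a$, and unit vectors $x_n$ with
\[
(S+t_nW)x_n=\lambda_nx_n,\qquad |\lambda_n|\le\varepsilon,\qquad
\lambda_n/(t_n-a)\le0 .
\]
The sequence $Sx_n$ is bounded and $S$ has compact resolvent, so along a
subsequence $x_n\to x$ and $\lambda_n\to\lambda$. As $S$ is closed,
$(S+aW)x=\lambda x$, and so $\lambda=0$. Taking the inner product of the
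equation for $x_n$ with $x$, we get
\[
(t_n-a)\inner{Wx_n}{x}=\lambda_n\inner{x_n}{x}.
\]
Hence $\lambda_n/(t_n-a)\to\inner{Wx}{x}>0$, a contradiction.

By the claim, $S+tW$ is invertible for $t\ne a$ near $a$. Since $[0,1]$ is
compact, this proves the first assertion. Also, near $a$, the number
$k(S+tW,\varepsilon)$ is $0$ for $t<a$ and $m$ for $t\ge a$. Thus
$t\mapsto\Sf(S,S+tW)$ is a right continuous step function on $[0,1]$, which
vanishes at $0$ and jumps by $\dim\Ker(S+aW)$ at each $a\in(0,1]$.
Its value at $1$ is the stated sum.
\end{proof}

\section{Splitting formula for a spectral flow}

Let $\E$ be a vector bundle on a closed manifold $M$, with a fixed
$L_2$-inner product on its sections given by a fibre metric and a smooth
density. Let $A$ be a first order selfadjoint elliptic differential operator
on $\E$, and $\{C_t\}_{t\in[0,1]}$ a continuous family of selfadjoint bundle
maps. Let a smooth hypersurface $\Sigma$ separate $M$ into two parts $M_\pm$
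with $\partial M_\pm=\Sigma$. We make no further assumption.

We omit $\E$ from the notation for spaces of sections. The orthogonal
projections of $L_2(M)=L_2(M_-)\oplus L_2(M_+)$ onto the two summands are
denoted by $P_\pm$. They commute with each $C_t$.

\subsection{Splitting of the manifold and boundary conditions}

Let $D_{max}^\pm$ be the space of $f\in L_2(M_\pm)$ for which the distribution
$Af$, taken in the interior of $M_\pm$, lies in $L_2(M_\pm)$. Such an $f$ has
a boundary value $\gamma_\pm(f)\in H^{-1/2}(\Sigma)$ (see \cite{Ho}),
characterized by Green's formula
\begin{equation}\label{eq:green}
\inner{Af}{\varphi}_{M_\pm}-\inner{f}{A\varphi}_{M_\pm}
=\mp\inner{\sigma\gamma_\pm(f)}{\varphi|_\Sigma}_\Sigma,
\qquad\varphi\in C^\infty(M).
\end{equation}
Here $\sigma$ is the coefficient of $\partial/\partial\tau$ in $A$ along
$\Sigma$, for a normal coordinate $\tau$ which is positive in $M_+$.
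Indeed, the left side is a bounded functional of $\varphi\in H^1(M_\pm)$
depending only on $\varphi|_\Sigma$, and $\sigma$ is invertible by ellipticity.
On $H^1(M_\pm)$ the map $\gamma_\pm$ is the usual trace.

\begin{defn}[\cite{FO}]\label{def:T}
The Cauchy data spaces are
\[
\Lambda_t^\pm=\{\gamma_\pm(f)\mid f\in D_{max}^\pm,\ (A+C_t)f=0\}.
\]
We denote by $\T_t^-$ and $\T_t^+$ the operator $A+C_t$ in $L_2(M_-)$ and in
$L_2(M_+)$, with the respective domains
\begin{align*}
D_0&=\{f\in H^1(M_-)\mid\gamma_-(f)\in\Lambda_0^+\},\\
D_1&=\{f\in H^1(M_+)\mid\gamma_+(f)\in\Lambda_1^-\}.
\end{align*}
\end{defn}

These domains can be described without boundary values. This is the form in
which they appear in \cite{Fu}.

\begin{lem}\label{lem:glue}
We have
\begin{align*}
D_0&=\{P_-u\mid u\in H^1(M),\ P_+(A+C_0)u=0\},\\
D_1&=\{P_+u\mid u\in H^1(M),\ P_-(A+C_1)u=0\}.
\end{align*}
\end{lem}

\begin{proof}
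By symmetry we treat only $D_0$. The two traces of a section $u\in H^1(M)$ on
$\Sigma$ agree, which gives the inclusion $\supset$. Conversely, for
$f\in D_0$ take $g\in D_{max}^+$ with $(A+C_0)g=0$ and
$\gamma_+(g)=\gamma_-(f)$, and put $u=f\oplus g$. When we add
\eqref{eq:green} for $f$ and for $g$, the boundary terms cancel. Thus
$Au=Af\oplus Ag\in L_2(M)$ as a distribution on $M$, and $u\in H^1(M)$ by
fact (2).
\end{proof}

\subsection{A reduction formula for the spectral flow}

In this subsection $(B,P,T,D)$ stands for either of
\[
(A+C_0,\,P_-,\,\T_0^-,\,D_0),\qquad (A+C_1,\,P_+,\,\T_1^+,\,D_1).
\]
Put $H'=P(L_2(M))$ and $X=\{u\in H^1(M)\mid Bu\in H'\}$.
By Lemma \ref{lem:glue}, and because a differential operator commutes with
restriction to an open set,
\begin{equation}\label{eq:T}
D=P(X),\qquad T(Pu)=Bu\quad\text{for }u\in X.
\end{equation}
We extend each bounded operator $V$ on $H'$ by zero to $L_2(M)$, so that
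$V=VP=PV$.

\begin{lem}\label{lem:solve}
For a bounded operator $V$ on $H'$ and $g\in H'$,
\[
\{f\in D\mid (T+V)f=g\}=P\bigl(\{u\in H^1(M)\mid (B+V)u=g\}\bigr).
\]
In particular $\Ker(T+V)=P(\Ker(B+V))$.
\end{lem}

\begin{proof}
By \eqref{eq:T}, the elements of $D$ are the $Pu$ with $u\in X$, and for these
$(T+V)Pu=(B+V)u$. Moreover every solution $u\in H^1(M)$ of $(B+V)u=g$ lies in
$X$, since $Bu=g-Vu\in H'$.
\end{proof}

\begin{prop}\label{prop:sa}
The operator $T$ is selfadjoint in $H'$, has compact resolvent, and satisfies
$\norm{f}_1\le c(\norm{Tf}+\norm{f})$ for $f\in D$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:count} with $S=B$ and $W=P$, there is a real number
$a$ with $P(\Ker(B+aP))=\{0\}$. This means that $H'$ is orthogonal to
$\Ker(B+aP)$ and, by Lemma \ref{lem:solve}, that $T+a$ is injective.

Let $G$ be zero on $\Ker(B+aP)$ and the inverse of $B+aP$ on the orthogonal
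complement. By fact (2), $G$ is a compact selfadjoint operator on $L_2(M)$ and
is bounded from $L_2(M)$ to $H^1(M)$. For $g\in H'$ we have $(B+aP)Gg=g$, so
Lemma \ref{lem:solve} gives $PGg\in D$ and $(T+a)PGg=g$. Hence
$T+a:D\to H'$ is bijective, and
\[
(T+a)^{-1}=PG|_{H'}.
\]
The right side is compact and selfadjoint on $H'$. The inverse of an injective
bounded selfadjoint operator is densely defined and selfadjoint, so $T$ is
selfadjoint with compact resolvent. The estimate follows from $f=PG(T+a)f$.
\end{proof}

\begin{thm}\label{thm:reduction}
For any bounded selfadjoint operators $V_0,V_1$ on $H'$,
\[
\Sf(B+V_0,B+V_1)=\Sf(T+V_0,T+V_1).
\]
\end{thm}

\begin{proof}
Suppose first that $W=V_1-V_0\ge0$. Since $W=WP$, Lemma \ref{lem:solve} gives
\[
W(\Ker(B+V_0+tW))=W(\Ker(T+V_0+tW))
\]
for every $t$. So the two spectral flows are equal by
Proposition \ref{prop:count}.

In general take $r\ge\max(\norm{V_0},\norm{V_1})$. The first case applies to
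the pairs $(V_0,rP)$ and $(V_1,rP)$. Subtracting the two equalities and using
\eqref{eq:add}, we obtain the result.
\end{proof}

\subsection{Splitting formula}

\begin{thm}\label{thm:main}
The operators $\T_t^\pm$ are selfadjoint with compact resolvent, and
\[
\Sf(\{A+C_t\})=\Sf(\{\T_t^-\})+\Sf(\{\T_t^+\}).
\]
\end{thm}

\begin{proof}
Put $V_t^-=P_-(C_t-C_0)$ and $V_t^+=P_+(C_t-C_1)$. Then
\[
\T_t^-=\T_0^-+V_t^-,\qquad \T_t^+=\T_1^++V_t^+,
\]
so the first assertion follows from Proposition \ref{prop:sa}. Let
\[
A'=A+P_-C_1+P_+C_0=(A+C_0)+V_1^-=(A+C_1)+V_0^+ .
\]
Since $V_0^-=0$ and $V_1^+=0$, Theorem \ref{thm:reduction}, applied to each
side, gives
\[
\Sf(A+C_0,A')=\Sf(\T_0^-,\T_1^-),\qquad
\Sf(A',A+C_1)=\Sf(\T_0^+,\T_1^+).
\]
By \eqref{eq:add} the sum of these equalities is the desired formula.
\end{proof}

\begin{rem}
\begin{enumerate}
\item
Since $C_t$ is uniformly bounded, the estimate of Proposition \ref{prop:sa}
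holds for all $\T_t^\pm$ with one constant. Thus $D_0$ and $D_1$ are always
selfadjoint elliptic boundary conditions in the sense of \cite{FO}. There this
was shown under the product form assumption or, in Remark 4.13, when the
operator on $M$ which defines the condition is invertible.
\item
At the end of \cite[\S4]{FO} it is asked whether
\[
\Mas(\{\Lambda_t^-\},\gamma_-(D_0))
=\Mas(\{\Lambda_t^-\oplus\Lambda_0^+\},\boldsymbol\delta)
\]
holds without the product form. Here $\Mas$ is the Maslov index and
$\boldsymbol\delta$ is the space of pairs of boundary values of sections in
$H^1(M)$. Under the unique continuation assumption of that paper, the answer
is yes. By Proposition \ref{prop:sa} we may apply \cite[Theorem 3.8]{FO}, which
identifies the two sides with $\Sf(\T_0^-,\T_1^-)$ and $\Sf(A+C_0,A')$, and we
have just seen that these are equal.
\end{enumerate}
\end{rem}

\end{document}
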